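\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\R{\mathbb R}
\let\epsilon=\varepsilon
\let\phi=\varphi
\let\p\partial
\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\Hess}{\mathop{\mathrm{Hess}}\nolimits}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Causally simple exotic $\R^4$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that uncountably many exotic $\R^4$'s carry causally simple
Lorentz metrics. Hence, global hyperbolicity is the only condition
in the standard causal hierarchy that forces a spacetime homeomorphic
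to $\R^4$ to be diffeomorphic to it. More generally, a causally simple
metric exists on every open manifold of dimension $n\ge 4$
assembled from handles of index at most $n-2$, of which there may be
infinitely many.
\end{abstract}

\maketitle

\subsection*{Introduction}
The conditions imposed on spacetimes in causality theory form a hierarchy
(see~\cite{HawkingSachs,MinguzziReview}) whose upper part is
$$
\begin{gathered}
\text{globally hyperbolic}\ \Rightarrow\ \text{causally simple}\\
\Rightarrow\ \text{causally continuous}\ \Rightarrow\ \text{stably causal}.
\end{gathered}
$$
The last condition says nothing about an open manifold. Such a manifold
has a function without critical points~\cite{Hirsch}, and this function
is a time function for a suitable Lorentz metric.
The first condition is very restrictive. A globally hyperbolic spacetime
is a smooth product with~$\R$ by a theorem of Bernal and
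S\'anchez~\cite{BernalSanchez}, and Chernov and
Nemirovski~\cite[Theorem~A]{ChernovNemirovski} deduced that a contractible one
is diffeomorphic to Euclidean space (see also~\cite{Torres}).
In particular, an exotic $\R^4$ always has a stably causal metric
and never a globally hyperbolic one.

This leaves the question of whether the two intermediate conditions
exclude exotic smooth structures. We answer it in the negative.

\begin{mainthm}
\label{mainA}
There are uncountably many pairwise non-diffeomorphic smooth manifolds
homeomorphic to $\R^4$, each of which carries a causally simple Lorentz metric.
The metrics can be chosen timelike and null geodesically complete.
\end{mainthm}

Causally simple spacetimes can differ from globally hyperbolic ones
in their conformal geometry. Hedicke and Suhr~\cite{HedickeSuhr}
constructed examples with no open conformal embedding into
a globally hyperbolic spacetime. Theorem~\ref{mainA} shows that the difference
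is visible already in the smooth structure on~$\R^4$.
We are not aware of an earlier example of a causally simple,
or even causally continuous, metric on an exotic~$\R^4$.

Theorem~\ref{mainA} is obtained by applying the following existence result
to the Stein exotic $\R^4$'s of Gompf~\cite{Gompf}. It is essential for this
application that the number of critical points may be infinite.

\begin{mainthm}
\label{mainB}
Let $X$ be a connected open smooth manifold of dimension $n\ge 4$.
Suppose that there is a proper Morse function $X\to[0,+\infty)$
whose critical points all have index at most $n-2$.
Then $X$ carries a causally simple Lorentz metric.
\end{mainthm}

A relation between Morse indices and causality is familiar from the work of
Borde, Dowker, Garcia, Sorkin, and Surya~\cite{BDGSS} on topology change.
There the Morse function is the time function, and its critical points
have to be deleted from the spacetime. Our time function has no critical
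points, and the metric is defined on the whole of~$X$.

The idea of the proof is to ensure that nothing is gained by travelling far away.
We exhaust $X$ by compact sets and make the light cones very wide near
their boundaries. A causal curve that leaves one of these sets and visits the next
boundary loses a definite amount of time, and this suffices to replace
the excursion by a curve staying near the first boundary.

The method does not apply to all exotic $\R^4$'s, because some of them
require $3$-handles by a result of Taylor~\cite{Taylor}. We do not know
whether those carry causally simple metrics.

\subsection{Causally simple spacetimes}
\label{Criterion}
By a spacetime we mean a connected Lorentz manifold $(X,g)$ with a time orientation.
The notation $p\le q$ means that $p=q$ or that some future-pointing causal curve
runs from $p$ to~$q$. The spacetime is {\it causally simple\/} if it has no
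closed causal curves and $\le$ is a closed subset of $X\times X$
(see~\cite{BernalSanchezCausal,MinguzziReview} for equivalent definitions).

We shall use the following form of the limit curve theorem~\cite{MinguzziLimit}.
{\it If future-pointing causal curves from $p_k$ to $q_k$ lie in a fixed compact set
and have bounded length in some Riemann metric, and if $p_k\to p$ and $q_k\to q$,
then $p\le q$.}

A smooth function $t$ without critical points will be called a {\it clock\/}
and its level sets will be called {\it leaves}. All paths are piecewise smooth.
A path is {\it horizontal\/} if it lies in a leaf and {\it rising\/}
if the derivative of $t$ along it is positive.

\begin{lem}
\label{Tilt}
Let $t$ be a clock on an open manifold $U$. Suppose that $t(x)<t(y)$
and that $x$ is joined to $y$ by a concatenation of finitely many horizontal
and rising paths. Then $x$ is joined to $y$ by a rising path.
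\end{lem}

\begin{proof}
Let $\gamma:[0,1]\to U$ be the concatenation and let $\ell$ be the affine function
with $\ell(0)=t(x)$ and $\ell(1)=t(y)$. Denote by $\phi$ the local flow of a vector
field $v$ such that $dt(v)=1$. For small $\eta>0$, the path
$$
s\longmapsto \phi_{\eta(\ell(s)-t(\gamma(s)))}(\gamma(s))
$$
is defined and has the same endpoints as~$\gamma$. The clock along this path is
$(1-\eta)\,t\circ\gamma+\eta\ell$, which has positive derivative.
\end{proof}

All the Lorentz geometry needed for Theorem~\ref{mainB} is contained in the next statement.

\begin{prop}
\label{Shortcut}
Let $t$ be a clock on a connected open manifold $X$, and let
$L_1, L_2,\dots$ be compact codimension zero submanifolds
such that $L_j\subset\Int L_{j+1}$ and $\bigcup L_j=X$.
Suppose that there is a locally finite family of relatively compact
open sets $U_j\supset\p L_j$ with pairwise disjoint closures such that
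\begin{itemize}
\item[$(*)$] any two points $x,y\in\p L_j$ with $t(x)<t(y)$ are joined
by a rising path in~$U_j$.
\end{itemize}
Then $X$ carries a causally simple Lorentz metric.
\end{prop}

\begin{proof}
Fix a Riemann metric $h$ and a vector field $v$ with $dt(v)=1$.
Choose smooth functions $\chi_j$ equal to $1$ on $U_j$ whose supports
are compact, pairwise disjoint, and locally finite. Choose pairwise distinct
numbers $r_j>0$ so small that the function $r=\sum r_j\chi_j$
satisfies $|dr(v)|\le 1/2$, and put
$$
\tau_j=|r_{j+1}-r_j|>0.
$$

For $c>0$, consider the pairs $(x,y)\in U_j\times U_j$ of distinct points
joined in $U_j$ by a path $\gamma$ with $dt(\dot\gamma)>c\,|\dot\gamma|_h$.
They form an open set, which increases as $c$ decreases.
By $(*)$, these open sets cover the compact set
$$
P_j=\{(x,y)\in\p L_j\times\p L_j\mid t(y)-t(x)\ge\tau_j\}.
$$
Hence, there is a single $c=c_j>0$ that works for all pairs in~$P_j$.
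Let $\epsilon$ be a smooth positive function on $X$ such that
$\epsilon\,|v|_h\le 1/2$ everywhere and $\epsilon\le c_j$ on~$U_j$. Define
$$
g=-dt^2+dr^2+\epsilon^2 h.
$$
This form is positive definite on $\ker dt$, and $g(v,v)\le -1/2$.
So it is a Lorentz metric, which we time-orient by~$v$.
Every future-pointing causal vector $w$ satisfies
\begin{equation}
\label{Speed}
dt(w)\ge |dr(w)|\qquad\text{and}\qquad dt(w)\ge\epsilon\,|w|_h.
\end{equation}
The second inequality excludes closed causal curves. It also bounds
the $h$-length of causal curves contained in a given compact set, so that
the limit curve theorem applies to them. Finally, $dr=0$ and $\epsilon\le c_j$
on~$U_j$, whence
\begin{equation}
\label{Related}
x\le y\quad\text{for all }(x,y)\in P_j.
\end{equation}

Suppose now that $\gamma_k$ are future-pointing causal curves from $p_k$ to $q_k$
with $p_k\to p$ and $q_k\to q$. We have to show that $p\le q$.
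Choose $j$ so that all these points lie in $\Int L_j$.
If infinitely many of the curves lie in $L_{j+1}$, the limit curve theorem
gives the result. Otherwise, we may assume that each $\gamma_k$ meets $\p L_{j+1}$.
Let $x_k$ and $y_k$ be the first and the last points of $\gamma_k$ on~$\p L_j$.
The segments from $p_k$ to $x_k$ and from $y_k$ to $q_k$ lie in~$L_j$,
so the curve meets $\p L_{j+1}$ between $x_k$ and~$y_k$.
Since $r=r_j$ on $\p L_j$ and $r=r_{j+1}$ on $\p L_{j+1}$,
the first inequality in~\eqref{Speed} shows that $(x_k,y_k)\in P_j$.
Pass to a subsequence converging to $(x,y)\in P_j$.
Then $p\le x$ and $y\le q$ by the limit curve theorem, and $x\le y$
by~\eqref{Related}.
\end{proof}

\subsection{Proof of Theorem~\ref{mainB}}
\label{ProofB}
We shall construct a clock satisfying $(*)$ one handle at a time.
Let $K$ be a compact $n$-manifold with boundary and $t$ a clock on~$K$.
Both are tacitly extended a little beyond~$\p K$. Let $\rho$ be a defining
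function, so that $K=\{\rho\le 0\}$ and $d\rho\ne 0$ on $\p K=\{\rho=0\}$.

The critical points of $t|_{\p K}$ will be called {\it tangency points}.
A tangency point is also critical for the restriction of $\rho$
to the leaf through it. We say that $t$ is {\it admissible\/} if
\begin{itemize}
\item[a)] $t|_{\p K}$ is a Morse function;
\item[b)] at every tangency point, the Hessian of the restriction of $\rho$
to the leaf is positive in at least one direction.
\end{itemize}
Condition (b) does not depend on the choice of~$\rho$. By compactness,
both conditions survive $C^2$-small perturbations of $t$ and~$\p K$.
In particular, an admissible clock remains admissible when a sufficiently thin
exterior collar is added to~$K$.

Suppose that a handle of index $k<n$ with core $D$ is attached to~$K$.
Then $t$ extends to a clock on a neighbourhood of $K\cup D$.
We shall need a slightly more precise statement. {\it Let $f$ be a smooth function
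on $D$ that coincides with $t$ near $\p D$ and has no critical points on a compact
set $Q\subset D$. Then the extension can be chosen equal to $f$ on~$Q$.}
Indeed, extend $t$ and $f$ to a smooth function near $K\cup D$.
Its critical points on $K\cup D$ form a compact set disjoint from $K\cup Q$.
Since $k<n$, a generic small perturbation supported near this set
has non-zero differential at all points of~$D$.

The estimate in the next lemma is the one familiar from attaching handles
to mean convex domains, cf.\ Lawson and Michelsohn~\cite{LawsonMichelsohn}.

\begin{lem}
\label{Handle}
Let $t$ be an admissible clock on $K$. Consider a handle of index $k$,
$1\le k\le n-2$, with core $D$ such that $\p D$ contains no tangency points.
Extend $t$ to a clock near $K\cup D$. If the handle is chosen thin enough,
then $t$ becomes admissible on the resulting manifold $K^+$ after a small
perturbation supported away from $K\cup D$.
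\end{lem}

\begin{proof}
Choose coordinates $(u,w)\in\R^k\times\R^{n-k}$ near $D$ in which
$D=\{|u|\le 1,\ w=0\}$ and $K=\{|u|\ge 1\}$. Gradients and Hessians will refer
to the Euclidean metric in these coordinates.

For small $\delta>0$, let $K^+$ be the union of $K$ and the tube
$\{|w|\le\delta\}$, with the corner filled in and rounded off inside the region
$\{1-\delta\le|u|\le 1,\ |w|\le 2\delta\}$. We do this so that the boundary is given by
an equation in $|u|$ and $|w|$. On the new part of $\p K^+$ we have
$\delta\le|w|\le2\delta$, and the outer unit normal is
$$
\nu=-\cos\theta\,\frac{u}{|u|}+\sin\theta\,\frac{w}{|w|},\qquad 0\le\theta\le\frac{\pi}{2},
$$
with $\theta=\pi/2$ outside the corner region.

At a tangency point, $\nu$ is parallel to $\nabla t$. By assumption, $\nabla t$
is nowhere parallel to $u/|u|$ on~$\p D$. Hence, there is a constant $a>0$ such that,
for all small $\delta$, every tangency point in the closure of the new part
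of the boundary has $\sin\theta\ge a$. In particular, the new tangency points
form a compact set disjoint from $K\cup D$.

Let $x=(u,w)$ be one of them. Since $n-k\ge 2$, there is a unit vector
$e\in\{0\}\times\R^{n-k}$ orthogonal to~$w$. Rotating $w$ in the direction of $e$ gives a circle
in $\p K^+$ with unit tangent vector $e$ and curvature vector $-w/|w|^2$ at~$x$.
Take a defining function $\rho$ for $K^+$ with $\nabla\rho(x)=\nu$.
It vanishes on this circle, and differentiating twice we get
$$
\Hess\rho\,(e,e)=\frac{\sin\theta}{|w|}\ge\frac{a}{2\delta}.
$$
The vector $e$ is tangent to the leaf through~$x$. Write $d\rho=\kappa\,dt$ at~$x$,
where $|\kappa|=1/|\nabla t|$. The Hessian of the restriction of $\rho$ to the leaf
takes the value
$$
\Hess\rho\,(e,e)-\kappa\Hess t\,(e,e)
$$
on~$e$. The second term is bounded independently of~$\delta$,
so this value is positive for small~$\delta$.

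Thus, (b) holds on $\p K^+$. A $C^2$-small perturbation of $t$
near the new tangency points achieves (a) and preserves~(b).
\end{proof}

The next lemma shows that $(*)$ can be arranged without changing the topology.

\begin{lem}
\label{Connect}
Let $t$ be an admissible clock on a compact manifold $K$ of dimension $n\ge 4$
with connected boundary. For all sufficiently small $\alpha>0$, set
$$
L=\{\rho\le-\alpha\}\qquad\text{and}\qquad C=\{-2\alpha\le\rho\le 0\}.
$$
One can attach finitely many cancelling pairs of $1$- and $2$-handles to $K$
and extend $t$ to an admissible clock on the resulting manifold $K'$ so that
the following holds. Any two points $x,y\in\p L$ with $t(x)<t(y)$ are joined by
a concatenation of horizontal and rising paths in the union of $C$
and the cores of the $2$-handles.
\end{lem}

\begin{proof}
There are three steps.

\smallskip
\noindent
1. {\it Reaching the boundary.}

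\smallskip
\noindent
Consider the points at which the restriction of $\rho$ to the leaf has a critical
point with non-positive Hessian. They form a closed set, which is disjoint
from $\p K$ by~(b). So we may take $\alpha$ so small that $\{|\rho|\le2\alpha\}$
is a tubular neighbourhood of $\p K$ without critical points of $\rho$,
and no point of $C$ is a local maximum of $\rho$ on its leaf.
In particular, $\p L$ is connected.

Let $x\in\p L$ and let $F$ be the connected component of $x$ in the manifold
$$
\{t=t(x)\}\cap\{-2\alpha<\rho<\alpha\}.
$$
If $\rho\le 0$ on $F$, then $\rho|_F$ attains its maximum on the compact set
$F\cap\{-\alpha\le\rho\le0\}$, contrary to the choice of~$\alpha$.
Hence, $F$ contains a point where $\rho>0$. There are only finitely many
tangency points and $\dim F\ge 3$, so $x$ is joined to this point by a path in $F$
avoiding them. Stop the path at its first point $z$ on~$\p K$.
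The differentials $dt$ and $d\rho$ are independent at~$z$.

By a {\it gate\/} we mean an embedded cylinder $G=J\times B\subset\p K$
on which $t$ is the projection to~$J$. Here $J$ is a non-degenerate closed interval
and $B$ is an open $(n-2)$-ball. Using $t$ and $\rho$ as two of the coordinates
near~$z$, we find a gate $G$ containing $z$ with $t(z)\in\Int J$.
In these coordinates, every point of $K$ close to $z$ is joined to $G$
by a short horizontal path in~$C$.

The same gate serves all points $x'$ close to~$x$. Indeed, the path from $x$ to~$z$,
stopped just before~$z$, lies in the interior of~$C$. Move it to the leaf of $x'$
by the flow of a vector field $v$ with $dt(v)=1$, and add short horizontal paths
at both ends. By compactness, we obtain finitely many gates $G_a=J_a\times B_a$
such that every $x\in\p L$ is joined by a horizontal path in $C$ to some $G_a$
with $t(x)\in\Int J_a$.

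\smallskip
\noindent
2. {\it Joining the gates.}

\smallskip
\noindent
For each pair $a<b$ such that $J_{ab}=J_a\cap J_b$ has non-empty interior, choose arcs
$$
\sigma_{ab}=J_{ab}\times\{\mathrm{pt}\}\subset G_a
\qquad\text{and}\qquad
\sigma'_{ab}=J_{ab}\times\{\mathrm{pt}\}\subset G_b.
$$
Since $n-2\ge2$, all these arcs are pairwise disjoint if the points are generic.
The manifold $\p K$ is connected and has dimension at least three.
Therefore, there are pairwise disjoint embedded arcs $\beta_{ab}\subset\p K$
avoiding the tangency points such that the interior of $\beta_{ab}$ first runs up
$\sigma_{ab}$ and later runs down $\sigma'_{ab}$.

Attach a $1$-handle at the ends of each $\beta_{ab}$ and extend $t$ by
Lemma~\ref{Handle}. Close up $\beta_{ab}$ to a circle $c_{ab}$ in the new boundary
that passes over its $1$-handle exactly once and avoids the tangency points.
We choose the framing of the $1$-handle so that $c_{ab}$ has trivial normal bundle.
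A $2$-handle attached along $c_{ab}$ then cancels this $1$-handle.

Let $D$ be the core of this $2$-handle. The function $t$ is defined near $\p D=c_{ab}$,
and its level lines in $D$ are transverse to $\sigma_{ab}$ and $\sigma'_{ab}$.
It increases along one of these arcs and decreases along the other as we go
around~$\p D$. Hence, there is an embedded rectangle
$$
Q_{ab}=J_{ab}\times[0,1]\subset D
$$
that meets $\p D$ exactly in its sides $J_{ab}\times\{0\}=\sigma_{ab}$ and
$J_{ab}\times\{1\}=\sigma'_{ab}$, and such that $t$ coincides with the projection
to $J_{ab}$ near these sides. Extend $t$ to a clock near $D$ that is equal to this
projection on the whole of~$Q_{ab}$. As $2\le n-2$, Lemma~\ref{Handle} applies
to the $2$-handle, and it does not change $t$ on~$D$.

Doing this for all pairs, we obtain $K'$ with an admissible clock.
Whenever $s\in\Int J_a\cap\Int J_b$, the balls $\{s\}\times B_a$
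and $\{s\}\times B_b$ are joined by the horizontal path $\{s\}\times[0,1]\subset Q_{ab}$.

\smallskip
\noindent
3. {\it Constructing the path.}

\smallskip
\noindent
Let $x,y\in\p L$ and $t(x)<t(y)$. Since $\p L$ is connected, the interiors
of the intervals $J_a$ cover $[t(x),t(y)]$. Choose a subdivision
$t(x)=s_0<\dots<s_N=t(y)$ such that $[s_{i-1},s_i]\subset\Int J_{a_i}$ for some~$a_i$.
Go horizontally from $x$ to a gate as in Step~1 and then to $G_{a_1}$ as in Step~2.
Rise in $G_{a_1}$ to the level~$s_1$, go horizontally to $G_{a_2}$, and so on.
At the level $s_N$, go horizontally to a gate serving $y$ and from there to~$y$.
\end{proof}

We can now prove the theorem. Let $X_1\subset X$ be a small ball around a minimum
of the given Morse function, bounded by a level set. The connected components
of regular sublevel sets containing $X_1$ give an exhaustion of $X$ by compact
connected submanifolds $X_j\subset\Int X_{j+1}$. Each $X_{j+1}$ is obtained from $X_j$
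by adding a collar and finitely many handles of index at most $n-2$.
The $0$-handles among them can be cancelled with $1$-handles because $X_{j+1}$
is connected. Handles of index between $1$ and $n-2$ do not disconnect the boundary,
so all $\p X_j$ are connected.

We construct inductively manifolds $K_j\subset\Int K_{j+1}$ diffeomorphic to~$X_j$,
together with admissible clocks extending one another and sets $L_j$, $U_j$.
Let $K_1$ be the unit ball in $\R^n$ with a non-zero linear function as its clock.
This clock is admissible. Suppose that we have constructed $K_j$ and an open set
$U_{j-1}$ with compact closure in $\Int K_j$, where $K_0=U_0=\varnothing$.

Apply Lemma~\ref{Connect} to $K_j$ with $\alpha$ so small that the collar $C_j$
is disjoint from $K_{j-1}\cup\overline U_{j-1}$. This gives $L_j\supset K_{j-1}$
and $K'_j$. Let $S_j$ be the union of $C_j$ and the cores of the new $2$-handles.
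The new handles cancel, so $K'_j$ is again diffeomorphic to~$X_j$.
Attach to it, one by one, the handles leading from $X_j$ to $X_{j+1}$.
Before attaching a handle, move its attaching sphere off the finitely many
tangency points, and then extend the clock by Lemma~\ref{Handle}.
Finally, add a thin exterior collar and call the result~$K_{j+1}$.

The compact set $S_j$ lies in $\Int K_{j+1}$ and is disjoint from
$K_{j-1}\cup\overline U_{j-1}$. Choose an open neighbourhood $U_j$ of $S_j$
whose closure has the same two properties. Lemmas~\ref{Connect} and~\ref{Tilt}
show that $L_j$ and $U_j$ satisfy~$(*)$. This completes the inductive step.

The cobordism $K_{j+1}\setminus\Int K_j$ is $X_{j+1}\setminus\Int X_j$
with a trivial cobordism inserted at the bottom. Hence, the diffeomorphisms
$K_j\to X_j$ can be chosen so that each agrees with the preceding one outside
a thin collar of the preceding boundary, and $\bigcup K_j$ is diffeomorphic to~$X$.
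The clocks fit together to a clock on this union, and the sets $L_j$ exhaust it.
Since
$$
\overline U_j\subset\Int K_{j+1}\setminus\bigl(K_{j-1}\cup\overline U_{j-1}\bigr),
$$
the closures of the sets $U_j$ are pairwise disjoint and form a locally finite family.
Theorem~\ref{mainB} now follows from Proposition~\ref{Shortcut}.\qed

\begin{rem}[The bound on the indices]
The assumption $k\le n-2$ provides the circle of large curvature
in the proof of Lemma~\ref{Handle}. It cannot be dropped from that lemma.
Indeed, a clock gives a handle decomposition of $K$ whose handles correspond
to the tangency points where its gradient points inwards,
and (b) says that none of these handles has index $n-1$.
\end{rem}

\subsection{Proof of Theorem~\ref{mainA}}
The required smooth structures come from complex analysis.

\begin{thm}[Gompf~\cite{Gompf}]
There are uncountably many pairwise non-diffeomorphic smooth manifolds
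homeomorphic to $\R^4$ that admit the structure of a Stein surface.
\end{thm}

A Stein surface has a proper strictly plurisubharmonic Morse function
bounded from below, and the critical points of such a function have index
at most two~\cite{AndreottiFrankel}. By Theorem~\ref{mainB} with $n=4$,
each of Gompf's manifolds carries a causally simple Lorentz metric~$g$.

A causally simple spacetime is strongly causal. By a theorem of Clarke~\cite{Clarke}
(see also~\cite[Chapter~6]{BeemEhrlichEasley}), every strongly causal metric
is conformal to one that is timelike and null geodesically complete.
A conformal change of $g$ does not affect the relation~$\le$,
so the new metric is still causally simple. This proves Theorem~\ref{mainA}.\qed

\begin{rem}[An explicit example]
Bi\v zaca and Gompf~\cite{BizacaGompf} described an exotic $\R^4$
by an explicit infinite handle diagram with no handles of index greater than two.
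Theorem~\ref{mainB} applies to this manifold directly. Thus, the existence
of a causally simple exotic $\R^4$ does not depend on the theory of Stein surfaces.
\end{rem}

\begin{rem}[Other topologies]
Gompf~\cite{Gompf} also showed that the interior of every oriented $4$-dimensional
handlebody with handles of index at most two is homeomorphic to a Stein surface.
For $S^2\times\R^2$, the manifold underlying the Kruskal spacetime, this Stein surface
is not diffeomorphic to the standard product, because a Stein surface contains no
homologically non-trivial smoothly embedded sphere with self-intersection zero.
Hence, there is a causally simple exotic $S^2\times\R^2$ as well.
\end{rem}

\end{document}
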